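\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lab}{\Lambda_{\alpha,\beta}}

\begin{document}
\title{Heisenberg uniqueness pairs for convex curves and lattice-crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 42B10; Secondary 42A65, 37C30, 37E05.\\
\textit{Keywords and phrases.} Heisenberg uniqueness pair, Poisson summation, convex curve, transfer operator, interpolation formula.}

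\begin{abstract}
Hedenmalm and Montes-Rodr\'iguez proved that absolutely continuous measures on the hyperbola $xy=1$ are determined by their Fourier transforms on the lattice-cross $(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z)$ if and only if $\alpha\beta\le1$. We solve the same problem for every curve $\Gamma$ which consists of two strictly convex branches lying in the first and third quadrants and having the axes as asymptotes. Neither symmetry nor smoothness is assumed. Uniqueness holds if $\Gamma$ meets its translate by $(2/\alpha,2/\beta)$ in two points, and it fails with infinite defect if the two curves are disjoint. If they have one common point, the defect is zero or one according to an explicit integral test. We also settle the problem for a single branch, and we obtain an interpolation formula on the critical cross for smooth curves. As a corollary, uniqueness holds for $x^py^q=1$ precisely when $p$ and $q$ are odd and $\alpha^p\beta^q\le1$.
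\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
The Poisson summation formula identifies the samples of a Fourier transform along an arithmetic progression with the Fourier coefficients of a periodization. One periodization never determines an integrable function. Two of them, taken in variables which are related in a nonlinear way, may do so. This phenomenon underlies several recent forms of the uncertainty principle.

For a finite complex Borel measure $\mu$ on $\R^2$, let
\begin{equation*}
\widehat\mu(\xi,\eta):=\int_{\R^2}e^{\pi i(\xi x+\eta y)}\,d\mu(x,y).
\end{equation*}
Given a curve $\Gamma$ and a set $\Lambda\subset\R^2$, let $\AC(\Gamma,\Lambda)$ be the space of those $\mu$ which are supported on $\Gamma$, are absolutely continuous with respect to arc length, and satisfy $\widehat\mu=0$ on $\Lambda$. Following Hedenmalm and Montes-Rodr\'iguez \cite{hm1}, one calls $(\Gamma,\Lambda)$ a \emph{Heisenberg uniqueness pair} if $\AC(\Gamma,\Lambda)=\{0\}$. Their founding result \cite[Theorem 3.1]{hm1} concerns the lattice-cross
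\begin{equation*}
\Lab:=(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z)\qquad(\alpha,\beta>0).
\end{equation*}

\begin{theorem}\label{hmr}
Let $\Gamma$ be the hyperbola $xy=1$. Then $(\Gamma,\Lab)$ is a Heisenberg uniqueness pair if and only if $\alpha\beta\le1$.
\end{theorem}

Here $\widehat\mu$ solves the Klein--Gordon equation, so Theorem \ref{hmr} is a uniqueness theorem for a discretized Goursat problem. Canto-Mart\'in, Hedenmalm and Montes-Rodr\'iguez \cite{chm} showed that $\AC(\Gamma,\Lab)$ has infinite dimension when $\alpha\beta>1$. For one branch of the hyperbola the threshold moves to $\alpha\beta=4$. The dimension is zero below it, one at it and infinite above it; see \cite{chm} and \cite{hm2}.

Bakan, Hedenmalm, Montes-Rodr\'iguez, Radchenko and Viazovska \cite{bhmrv1} connected Theorem \ref{hmr} with the Fourier interpolation formula of Radchenko and Viazovska \cite{rv}. In \cite{bhmrv2} they used the elliptic modular function to reconstruct $\widehat\mu$ from its values on the critical cross; see also \cite{hm3}. Shifted and perturbed crosses were studied by Radchenko and Ramos \cite{rr} and, for one branch, by Wan \cite{wan}. Miheisi \cite{miheisi} carried the dual form of Theorem \ref{hmr} over to certain pairs of inner functions.

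For other curves, much of the literature takes $\Lambda$ to contain whole lines or circles. See Lev \cite{lev} and Sj\"olin \cite{sjolin} for the circle, and Jaming and Kellay \cite{jk} for a dynamical treatment of many curves. Gon\c{c}alves and Ramos \cite{gr} found discrete uniqueness sets for the parabola by means of Fourier uniqueness theorems on the line.

The results for the hyperbola draw on the fact that $t\mapsto-1/t$ is a M\"obius transformation. This supplies harmonic extensions to the half-plane, Gauss-type maps with explicit invariant densities, and modular forms. All of these are lost already for the curve $y=x^{-3}$. One is thus led to ask for which curves a lattice-cross is a uniqueness set, and what takes the place of the condition $\alpha\beta\le1$. To our knowledge, the answer has not been known even for this example.

In this paper, we answer the question for all strictly convex curves which have the same asymptotes as the hyperbola and lie in the same quadrants. As in \cite{hm1}, two Poisson summations turn the problem into a fixed point equation for a transfer operator. Our main observation is that, for a suitable choice of the two period intervals, convexity alone gives both the contraction and the distortion bounds which are needed to solve this equation.

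\section{Main results}\label{mr}
Let $\mathscr C$ be the set of all strictly convex decreasing bijections of $(0,\infty)$ onto itself. The inverse of an element of $\mathscr C$ is again in $\mathscr C$. Given $\varphi_+,\varphi_-\in\mathscr C$, we put
\begin{equation}\label{phi}
\varphi(t):=\begin{cases}\varphi_+(t),&\text{if }t>0,\\-\varphi_-(-t),&\text{if }t<0,\end{cases}
\qquad \psi:=\varphi^{-1},\qquad\Gamma:=\{(t,\varphi(t)):t\ne0\}.
\end{equation}
Consider the function
\begin{equation}\label{E}
E(t):=\varphi(t)-\varphi\left(t-\frac2\alpha\right)-\frac2\beta\qquad\left(0<t<\frac2\alpha\right).
\end{equation}
It is strictly convex and tends to $+\infty$ at both ends of its domain. Hence it attains its minimum at a unique point, which we call $a$. Since $\varphi$ decreases on each half-line, the zeros of $E$ are exactly the abscissae of the points common to $\Gamma$ and $\Gamma+(2/\alpha,2/\beta)$. There are two, one or no such points according as $E(a)<0$, $E(a)=0$ or $E(a)>0$.

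\begin{theorem}\label{main}
Let $\Gamma$ and $E$ be defined in \eqref{phi} and \eqref{E}.
\begin{enumerate}
\item[(i)] If $E(a)<0$, then $(\Gamma,\Lab)$ is a Heisenberg uniqueness pair.
\item[(ii)] If $E(a)>0$, then $\AC(\Gamma,\Lab)$ has infinite dimension.
\item[(iii)] If $E(a)=0$, then $(\Gamma,\Lab)$ is a Heisenberg uniqueness pair if and only if
\begin{equation}\label{test}
\int_0^{2/\alpha}\frac{|t-a|}{E(t)}\,dt=\infty.
\end{equation}
When the integral is finite, $\AC(\Gamma,\Lab)$ has dimension one.
\end{enumerate}
\end{theorem}

If $\varphi$ is of class $C^2$ and $E(a)=0$, then $E(t)\ll(t-a)^2$ near $a$, so that \eqref{test} holds. If $\varphi$ is odd, then $a=1/\alpha$. Together with the duality between $L^1(\R)$ and $L^\infty(\R)$, these observations give the following result.

\begin{corollary}\label{smooth}
Let $\varphi$ be of class $C^2$ on $\R\setminus\{0\}$. The following are equivalent.
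\begin{enumerate}
\item[(a)] $(\Gamma,\Lab)$ is a Heisenberg uniqueness pair.
\item[(b)] The functions $e^{\pi i\alpha nt}$ and $e^{\pi i\beta n\varphi(t)}$, $n\in\Z$, span a weak-star dense subspace of $L^\infty(\R)$.
\item[(c)] The curves $\Gamma$ and $\Gamma+(2/\alpha,2/\beta)$ intersect.
\end{enumerate}
For odd $\varphi$, these conditions are equivalent to $\beta\varphi(1/\alpha)\le1$.
\end{corollary}

Letting $\varphi(t)=1/t$ gives Theorem \ref{hmr}.

\begin{remark}
Both alternatives in Theorem \ref{main}\textup{(iii)} occur. If $E(t)\asymp|t-a|^\gamma$ near $a$, then uniqueness holds exactly when $\gamma\ge2$. For example, it fails when $\varphi_\pm(t)=\max\{t^{-1},t^{-2}\}$ and $\alpha=\beta=1$.
\end{remark}

\begin{remark}
Strict convexity cannot be weakened to convexity. Indeed, $E$ may then vanish on an interval. For any integrable $\chi$ supported there, the measure on $\Gamma$ given by $(\chi(t)-\chi(t+2/\alpha))\,dt$ lies in $\AC(\Gamma,\Lab)$.
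\end{remark}

For a single branch, no integral test is needed.

\begin{theorem}\label{branch}
Let $\varphi\in\mathscr C$ and $\Gamma_+:=\{(t,\varphi(t)):t>0\}$. Then
\begin{equation*}
\dim\AC(\Gamma_+,\Lab)=\begin{cases}0,&\text{if }\varphi(2/\alpha)<2/\beta,\\1,&\text{if }\varphi(2/\alpha)=2/\beta,\\ \infty,&\text{if }\varphi(2/\alpha)>2/\beta.\end{cases}
\end{equation*}
\end{theorem}

Our next result shows that, for smooth curves, the critical cross has no redundant point and carries an interpolation formula. We write $\|\mu\|$ for the total variation of $\mu$.

\begin{theorem}\label{interp}
Let $\varphi$ in \eqref{phi} be of class $C^2$ on $\R\setminus\{0\}$, and let $\varphi''/\varphi'$ and $\psi''/\psi'$ be bounded near $\pm\infty$. Suppose that $E(a)=0$ and $E''(a)>0$. Then for each $\lambda\in\Lab$ there is a unique absolutely continuous measure $\mu_\lambda$ on $\Gamma$ such that $\widehat{\mu_\lambda}(\lambda)=1$ and $\widehat{\mu_\lambda}=0$ on $\Lab\setminus\{\lambda\}$. It satisfies
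\begin{equation}\label{logbound}
\|\mu_\lambda\|\ll\log^2(2+|\lambda|).
\end{equation}
Consequently, if $\mu$ is an absolutely continuous measure on $\Gamma$ for which the series $\sum_{\lambda\in\Lab}|\widehat\mu(\lambda)|\log^2(2+|\lambda|)$ converges, then
\begin{equation}\label{formula}
\widehat\mu(\xi,\eta)=\sum_{\lambda\in\Lab}\widehat\mu(\lambda)\,\widehat{\mu_\lambda}(\xi,\eta),
\end{equation}
with absolute and uniform convergence on $\R^2$.
\end{theorem}

For the hyperbola, the measures $\mu_\lambda$ were constructed explicitly in \cite{bhmrv2}, where the estimates give $\|\mu_\lambda\|\ll1+|\lambda|^2$. We now specialize our results to power functions.

\begin{corollary}\label{power}
Let $k>0$ be real.
\begin{enumerate}
\item[(i)] The curve $y=\sgn(x)|x|^{-k}$ forms a Heisenberg uniqueness pair with $\Lab$ if and only if $\alpha^k\beta\le1$. When $\alpha^k\beta=1$, the conclusions of Theorem \ref{interp} hold.
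\item[(ii)] The branch $y=x^{-k}$, $x>0$, does so if and only if $\alpha^k\beta<2^{k+1}$.
\item[(iii)] For positive integers $p$ and $q$, the real curve $x^py^q=1$ does so if and only if $p$ and $q$ are odd and $\alpha^p\beta^q\le1$.
\end{enumerate}
\end{corollary}

\subsection{The results in a wider context}
If $\mu$ is supported on $x^py^q=1$, then $u=\widehat\mu$ satisfies
\begin{equation*}
\partial_\xi^{\,p}\partial_\eta^{\,q}u=(\pi i)^{p+q}u
\end{equation*}
in the sense of distributions, and the two axes are characteristic lines. Corollary \ref{power} therefore settles uniqueness in the discretized Goursat problem, for this class of solutions, for a family of equations whose first member is the Klein--Gordon equation.

Our results also show which parts of the theory of the hyperbola depend on its symmetries. The sharp threshold and the existence of an interpolation basis do not. Uniqueness \emph{at} the threshold is decided by the order of contact of the curve with its translate, and modular forms are needed only to obtain explicit formulas.

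\section{Preliminaries}\label{prelim}
Here we collect the facts about transfer operators that we shall need. They belong to the theory of Lasota and Yorke \cite{ly} and Rychlik \cite{rychlik}, and we prove them in the form in which they will be used. Spaces of functions of bounded variation were applied to the hyperbola in \cite{chm}. The first lemma is a special case of a theorem of Hennion \cite{hennion}.

\begin{lemma}\label{fredholm}
Let $T$ be a bounded operator on a Banach space $(X,\|\cdot\|)$, and let $|\cdot|$ be a norm on $X$ for which the unit ball of $X$ is totally bounded. Suppose that $\|T^rh\|\le\frac12\|h\|+C|h|$ for some $r\ge1$ and all $h\in X$. Then $1-T$ is a Fredholm operator of index zero.
\end{lemma}
\begin{proof}
For $0\le s\le1$, we have
\begin{equation*}
\tfrac12\|h\|\le\|(1-s^rT^r)h\|+C|h|\le C'\|(1-sT)h\|+C|h|.
\end{equation*}
Hence every bounded sequence whose image under $1-sT$ converges has a convergent subsequence. Thus $1-sT$ has closed range and finite dimensional kernel. The index of such operators is locally constant \cite[Chapter IV, \S5]{kato}, and it is zero at $s=0$.
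\end{proof}

Functions on an interval are extended by zero to $\R$, and functions which agree almost everywhere are identified. We write $\Var h$ for the essential variation of $h$ on $\R$, and $\Var_Uh$ for its essential variation inside an open interval $U$. For a bounded open interval $I$, the space $BV(I)$ is normed by $\Var$. Its elements satisfy $\|h\|_\infty\le\frac12\Var h$, and its unit ball is compact in $L^1(I)$ by Helly's theorem.

Let $I$ and $J$ be bounded open intervals. By a \emph{system from $I$ to $J$} we mean a countable family $\cV$ of monotone bi-Lipschitz maps $V:D_V\to J$, called \emph{branches}, with the following properties. Each $D_V$ is a nonempty open subinterval of $I$, the images $V(D_V)$ are pairwise disjoint, and the weights $w_V:=|V'|\mathbf 1_{D_V}$ satisfy $\sum_V\Var w_V<\infty$. We put
\begin{equation*}
\theta(\cV):=\sup_{V\in\cV}\|w_V\|_\infty,\qquad T_\cV h:=\sum_{V\in\cV}(h\circ V)\,w_V.
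\end{equation*}
Then $T_\cV$ is a positive contraction from $L^1(J)$ to $L^1(I)$, and
\begin{equation}\label{mass}
\int_IT_\cV h=\sum_{V\in\cV}\int_{V(D_V)}h.
\end{equation}
The product rule for variations gives
\begin{equation}\label{product}
\Var\big((h\circ V)w_V\big)\le\|w_V\|_\infty\Var_{V(D_V)}h+\Var w_V\,\sup_{V(D_V)}|h|.
\end{equation}
Summing over $V$, we find that
\begin{equation}\label{sumvar}
\sum_{V\in\cV}\Var\big((h\circ V)w_V\big)\ll_{\cV}\Var h.
\end{equation}
In particular, $T_\cV$ maps $BV(J)$ boundedly into $BV(I)$.

Let $\mathcal W$ be a system from $J$ to a third interval. Applying \eqref{sumvar} with $h=w_W$, we see that the compositions $W\circ V$ with nonempty domain again form a system. Its operator is $T_\cV T_{\mathcal W}$, and its constant $\theta$ is at most $\theta(\cV)\theta(\mathcal W)$.

When $J=I$, we write $\cV^n$ for the $n$-fold composite. We say that $\cV$ is \emph{full} if for every $n\ge1$ and $V\in\cV^n$ there is a $W\in\cV$ such that $V\circ W$ is defined on all of $I$. This is certainly so if $D_V=I$ for all $V\in\cV$.

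\begin{lemma}\label{fixed}
Let $\cV$ be a system from $I$ to $I$ with $\theta(\cV)<1$, and let $T=T_\cV$.
\begin{enumerate}
\item[(i)] The operator $1-T$ is Fredholm of index zero on $BV(I)$.
\item[(ii)] If $\cV$ is full and its images omit a subset of $I$ of positive measure, then $T$ has no nonzero fixed point in $L^1(I)$.
\item[(iii)] If $\cV$ is full and its images cover almost all of $I$, then the fixed points of $T$ in $L^1(I)$ are the multiples of a single function, which lies between two positive constants.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that every system satisfies
\begin{equation}\label{LY}
\Var(T_\cV h)\le5\theta\Var h+C_\cV\|h\|_1,\qquad\theta=\theta(\cV).
\end{equation}
Choose a finite set of branches such that the weights of the others have variations summing to at most $\theta$. Cut the domain of each chosen branch $V$, at finitely many points, into open intervals $D$ with $\Var_Dw_V\le\theta$. Then $\Var(w_V\mathbf 1_D)\le3\theta$. Since $\sup_U|h|\le\Var_Uh+|U|^{-1}\|h\|_1$, it follows from \eqref{product} that the piece $D$ contributes at most
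\begin{equation*}
4\theta\Var_{V(D)}h+3\theta|V(D)|^{-1}\|h\|_1
\end{equation*}
to $\Var(T_\cV h)$. The remaining branches together contribute at most $\theta\sum\Var_{V(D_V)}h+\theta\|h\|_\infty$. All the images are disjoint, and so \eqref{LY} follows.

Apply \eqref{LY} to $\cV^r$, where $5\theta(\cV)^r\le\frac12$. Lemma \ref{fredholm} then gives (i). By iteration we also get
\begin{equation*}
\Var(T^{rn}h)\le2^{-n}\Var h+C\|h\|_1\qquad(n\ge1).
\end{equation*}
Let $h\in L^1(I)$ be a fixed point, and let $h_\nu\in BV(I)$ tend to $h$ in $L^1(I)$. If $n_\nu$ grows fast enough, the functions $T^{rn_\nu}h_\nu$ are bounded in $BV(I)$. They also tend to $h$ in $L^1(I)$. Hence $h\in BV(I)$.

Now let $\cV$ be full, and let $h\ge0$ be a nonzero fixed point. As $h\in BV(I)$, we have $h\ge c>0$ on some interval $U$. By \eqref{mass} for $\cV^n$, the images of $\cV^n$ cover almost all of $U$. Their lengths are at most $\theta(\cV)^n|I|$, so for large $n$ some $V\in\cV^n$ has its image inside $U$. Take $W\in\cV$ with $V\circ W$ defined on $I$. Then
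\begin{equation*}
h=T^{n+1}h\ge c\,|(V\circ W)'|\ge c'>0\qquad\text{on }I.
\end{equation*}
By \eqref{mass}, the images of $\cV$ must therefore cover almost all of $I$.

If $h$ is any real fixed point, then $|h|\le T|h|$. Comparing integrals, we see that $|h|$ is fixed, and hence so are the positive and negative parts of $h$. By the previous paragraph, one of these parts vanishes. Since $T$ commutes with complex conjugation, this proves (ii). It also shows that a fixed point with integral zero vanishes, so the fixed points form a space of dimension at most one. In case (iii), the range of $1-T$ consists of functions with integral zero. Thus $1-T$ is not onto $BV(I)$, and by (i) it is not injective.
\end{proof}

\section{The transfer operator of a convex curve}\label{operator}
We treat the curves $\Gamma$ and $\Gamma_+$ together, and denote by $\Omega$ the domain of $\varphi$, that is, $\R\setminus\{0\}$ or $(0,\infty)$. In both cases $\psi=\varphi^{-1}$. Replacing $\varphi(t)$ by $\frac\beta2\varphi(2t/\alpha)$ affects none of the hypotheses or conclusions of Theorems \ref{main}, \ref{branch} and \ref{interp}. We may therefore assume in their proofs that
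\begin{equation*}
\alpha=\beta=2.
\end{equation*}
Implied constants may depend on $\varphi$.

\subsection{The choice of the period intervals}
For $\Gamma$, let $a\in(0,1)$ be the point at which $E$ is least, and put
\begin{equation*}
m:=\varphi(a)-\varphi(a-1)=1+E(a),\qquad b:=\varphi(a)/m\in(0,1).
\end{equation*}
For $\Gamma_+$, put $a=b=1$ and $m:=\varphi(1)$. In both cases let
\begin{equation*}
I:=(a-1,a),\qquad J:=(b-1,b).
\end{equation*}
The three cases of Theorems \ref{main} and \ref{branch} are then $m<1$, $m=1$ and $m>1$. By construction,
\begin{equation}\label{outside}
\varphi(\Omega\setminus\overline I)=mJ\cap\Omega.
\end{equation}
Thus $I$ and $\psi(J\cap\Omega)$ cover almost all of $\Omega$ if $m\le1$, and they are disjoint if $m\ge1$. The reason for this choice of $I$ is the following lemma.

\begin{lemma}\label{slope}
There is a $\sigma>0$ such that $|\varphi'|>\sigma$ almost everywhere on $I$ and $|\varphi'|<\sigma$ almost everywhere on $\Omega\setminus I$. Outside any neighborhood of $\partial I\cap\Omega$, the function $|\varphi'|$ is bounded away from $\sigma$.
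\end{lemma}
\begin{proof}
For $\Gamma_+$, let $-\sigma$ be the slope of a supporting line of $\varphi$ at $1$. For $\Gamma$, the convex function $\varphi_+(t)+\varphi_-(1-t)$ is least at $a$. Hence the subdifferential of $\varphi_+$ at $a$ and that of $\varphi_-$ at $1-a$ have a common element, which we call $-\sigma$. The assertions follow because, on each half-line, $|\varphi'(t)|$ is a strictly decreasing function of $|t|$.
\end{proof}

Let $j$ and $l$ run over the nonzero integers in the case of $\Gamma$, and over the positive integers in the case of $\Gamma_+$. Define $A:L^1(J)\to L^1(I)$ and $B:L^1(I)\to L^1(J)$ by
\begin{align*}
Ah(x)&:=\sum_jh(\varphi(x+j))\,|\varphi'(x+j)|\qquad(x\in I),\\
Bh(y)&:=\sum_lh(\psi(y+l))\,|\psi'(y+l)|\qquad(y\in J).
\end{align*}
The branches of $A$ are the maps $x\mapsto\varphi(x+j)$, each restricted to the interval on which its values lie in $J$. They are bi-Lipschitz and have disjoint images. The function $|\varphi'|$ is bounded, monotone and integrable on each component of $\Omega\setminus\overline I$. So the variations of the weights sum to at most $2\sum_j\sup_{I+j}|\varphi'|<\infty$. Hence $A$ is the operator of a system, and the same is true of $B$.

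It follows that $K:=AB$ is the operator of a system from $I$ to $I$, with increasing branches
\begin{equation}\label{V}
V_{j,l}(x)=\psi\big(\varphi(x+j)+l\big),\qquad V_{j,l}'(x)=\frac{|\varphi'(x+j)|}{|\varphi'(V_{j,l}(x))|}.
\end{equation}
Since $x+j\notin I$ and $V_{j,l}(x)\in I$, Lemma \ref{slope} gives $V'_{j,l}\le1$. By \eqref{outside}, all the branches are defined on the whole of $I$ when $m\le1$. When $m=1$, the operators $A$ and $B$ preserve integrals, and the images of the $V_{j,l}$ cover almost all of $I$.

\subsection{Poisson summation in the two coordinates}
The function $\varphi$ is locally bi-Lipschitz. Hence the absolutely continuous measures $\mu$ on the curve are the images of the measures $f(t)\,dt$, $f\in L^1(\Omega)$, and $\|\mu\|=\|f\|_1$. Put
\begin{equation*}
f^*:=(f\circ\psi)|\psi'|,\qquad\Pi f(x):=\sum_{n\in\Z}f(x+n).
\end{equation*}
Then $f=(f^*\circ\varphi)|\varphi'|$, and for $n\in\Z$,
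\begin{equation}\label{poisson}
\widehat\mu(2n,0)=\int_I\Pi f(x)e^{2\pi inx}\,dx,\qquad\widehat\mu(0,2n)=\int_J\Pi f^*(y)e^{2\pi iny}\,dy.
\end{equation}
So $\widehat\mu$ vanishes on $\Lambda_{2,2}$ if and only if $\Pi f=\Pi f^*=0$.

We shall use the identities
\begin{equation}\label{pair}
\Pi f=h_1+Ah_2\ \text{ on }I,\qquad\Pi f^*=h_2+Bh_1\ \text{ on }J,
\end{equation}
in two situations. In each of them, they follow from \eqref{outside} on separating the term $n=0$ of the periodization.
\begin{enumerate}
\item[(P1)] We have $m\le1$, $f\in L^1(\Omega)$ is arbitrary, $h_1=f\mathbf 1_I$ and $h_2=f^*\mathbf 1_J$. In this case $h_1$ and $h_2$ determine $f$.
\item[(P2)] We have $m\ge1$, $h_1\in L^1(I)$ and $h_2\in L^1(J)$ are arbitrary, and $f=h_1+(h_2\circ\varphi)|\varphi'|$. In this case $\|f\|_1=\|h_1\|_1+\|h_2\|_1$.
\end{enumerate}

\begin{lemma}\label{reduction}
If $m\le1$, then $f\mapsto f\mathbf 1_I$ maps the solutions of $\Pi f=\Pi f^*=0$ injectively into the space of fixed points of $K$ in $L^1(I)$. If $m=1$, this map is bijective.
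\end{lemma}
\begin{proof}
By \eqref{pair}, the equations read $h_1=-Ah_2$ and $h_2=-Bh_1$. Equivalently, $h_1=Kh_1$ and $h_2=-Bh_1$. The first assertion now follows from (P1) and the second from (P2).
\end{proof}

\section{The uniformly contracting cases: Theorems \ref{main}(i), (ii) and \ref{branch}}

\subsection{The case $m<1$}
The image of each $V_{j,l}$ lies in $\psi(\Omega\setminus\overline J)$. By \eqref{outside}, this set is at a positive distance from $\partial I\cap\Omega$. Hence the images omit a subinterval of $I$. Moreover, Lemma \ref{slope} and \eqref{V} show that the system of $K$ has $\theta<1$. It is full, so Lemma \ref{fixed}(ii) and Lemma \ref{reduction} give uniqueness. This proves Theorem \ref{main}(i) and the first case of Theorem \ref{branch}.

\subsection{The case $m>1$}
If $x$ is in the domain of $V_{j,l}$, then $x+j\in\psi(J\cap\Omega)$, and this set is now at a positive distance from $I$. So again $\theta<1$. By Lemma \ref{fixed}(i), the range of $1-K$ has finite codimension in $BV(I)$.

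The interval $U:=(a,\psi(b))$ is nonempty and is disjoint from both $I$ and $\psi(J\cap\Omega)$. For $f_0\in BV(U)$, the function $f_0^*$ has bounded support and bounded variation. Therefore
\begin{equation*}
g_1:=\mathbf 1_I\,\Pi f_0\in BV(I),\qquad g_2:=\mathbf 1_J\,\Pi f_0^*\in BV(J).
\end{equation*}
For all $f_0$ in a subspace of finite codimension in $BV(U)$, the equation $(1-K)h_1=Ag_2-g_1$ has a solution $h_1\in BV(I)$. Put $h_2:=-g_2-Bh_1$ and
\begin{equation*}
f:=f_0+h_1+(h_2\circ\varphi)|\varphi'|.
\end{equation*}
By (P2), we have $\Pi f=g_1+h_1+Ah_2=0$ on $I$ and $\Pi f^*=g_2+h_2+Bh_1=0$ on $J$. Since $f=f_0$ on $U$, these functions span a space of infinite dimension. This proves Theorem \ref{main}(ii) and the last case of Theorem \ref{branch}.

\subsection{The case $m=1$ for one branch}
Here $I=J=(0,1)$ and $j,l\ge1$. For each $x\in I$, either $x+j\ge\frac32$, or
\begin{equation*}
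V_{j,l}(x)\le\psi\left(1+\varphi\left(\tfrac32\right)\right)<1.
\end{equation*}
By Lemma \ref{slope} and \eqref{V}, we get $\theta<1$. Lemma \ref{fixed}(iii) and Lemma \ref{reduction} show that the dimension is one. This completes the proof of Theorem \ref{branch}.\qed

\section{The critical cross: Proof of Theorem \ref{main}(iii)}\label{critical}
From now on we consider the curve $\Gamma$ with $m=1$, so that $\varphi(a)=b$ and $\varphi(a-1)=b-1$. Two branches of $K$ now fix the ends of $I$, and the contraction need not be uniform there. We remove them by means of a jump transformation in the sense of Schweiger \cite{schweiger}. The test \eqref{test} which results is of the kind found by Thaler \cite{thaler} for smooth interval maps with indifferent fixed points.

\subsection{The induced system}
Let $I_+:=(0,a)$ and $I_-:=(a-1,0)$. The image of each $V_{j,l}$ lies in one of these two intervals. Put
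\begin{align*}
p_+(x)&:=V_{-1,1}(x)=\psi(\varphi(x-1)+1),\\
p_-(x)&:=V_{1,-1}(x)=\psi(\varphi(x+1)-1).
\end{align*}
Then $p_\pm$ maps $I$ into $I_\pm$ and extends to a bi-Lipschitz map on $\overline I$, with $p_+(a)=a$ and $p_-(a-1)=a-1$. From \eqref{E},
\begin{equation}\label{step}
\begin{aligned}
\varphi(x)-\varphi(p_+(x))&=E(x)>0&&(x\in I_+),\\
\varphi(p_-(x))-\varphi(x)&=E(x+1)>0&&(x\in I_-).
\end{aligned}
\end{equation}
Hence the points $x_n^\pm:=p_\pm^n(0)$, $n\ge0$, satisfy $x_n^+\uparrow a$ and $x_n^-\downarrow a-1$. Let $U_n^\pm$ be the open interval with ends $x_n^\pm$ and $x_{n+1}^\pm$.

We write $K=P+Q$, where
\begin{equation*}
Ph(x):=h(p_\pm(x))\,p_\pm'(x)\qquad(x\in I_\pm).
\end{equation*}
Then
\begin{equation}\label{Pn}
\|P^nh\|_1=\int_{a-1}^{x_n^-}|h|+\int_{x_n^+}^a|h|.
\end{equation}
The operator $Q$ belongs to the system $\mathcal Q$ which consists of $p_+|_{I_-}$, $p_-|_{I_+}$ and all the remaining $V_{j,l}$. Its images lie in $U_0^+\cup U_0^-$ and cover almost all of this set. Since this set is at a positive distance from $\partial I$, Lemma \ref{slope} and \eqref{V} give $\theta(\mathcal Q)<1$.

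\begin{lemma}\label{induced}
The operator $M:=\sum_{n\ge0}QP^n$ belongs to a full system $\mathcal M$ from $I$ to $I$, whose images cover almost all of $I$ and for which $\theta(\mathcal M)<1$. The domain of every branch of every $\mathcal M^n$ is $I$, $I_+$ or $I_-$. Moreover,
\begin{equation}\label{factor}
1-K=(1-M)(1-P)\qquad\text{on }L^1(I).
\end{equation}
\end{lemma}
\begin{proof}
We use Denjoy's distortion argument. The function $\log p_\pm'$ is a sum of two bounded monotone functions, so its variation inside $I$ is at most some $v<\infty$. We have $\log(p_\pm^n)'=\sum_{i<n}\log p_\pm'\circ p_\pm^i$, and the intervals $p_\pm^i(U_0^\pm)=U_i^\pm$ are disjoint. Hence the variation of $\log(p_\pm^n)'$ inside $U_0^\pm$ is at most $v$ as well. It follows that
\begin{equation}\label{denjoy}
\sup_{U_0^\pm}\,(p_\pm^n)'\le e^v\frac{|U_n^\pm|}{|U_0^\pm|},\qquad\Var\big(\mathbf 1_{U_0^\pm}(p_\pm^n)'\big)\ll|U_n^\pm|.
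\end{equation}
Thus the maps $p_\pm^n|_{U_0^\pm}$, $n\ge0$, form a system $\mathcal P$ with $\theta(\mathcal P)\le1$, whose images cover almost all of $I$. Since $Qh$ depends only on the restriction of $h$ to $U_0^+\cup U_0^-$, we have $M=QT_{\mathcal P}$. So $M$ belongs to the composite system $\mathcal M$, its images cover almost all of $I$, and $\theta(\mathcal M)\le\theta(\mathcal Q)<1$.

Every branch of $\mathcal M$ has domain $I$, $I_+$ or $I_-$, and its image lies in $I_+$ or in $I_-$. These two properties pass to $\mathcal M^n$. The branches $V_{2,2}$ and $V_{2,-2}$ belong to $\mathcal M$, and they map $I$ into $I_+$ and $I_-$ respectively. Hence $\mathcal M$ is full.

Finally, let $h\in L^1(I)$ and $u=(1-P)h$. By \eqref{Pn}, $P^nh\to0$ in $L^1(I)$, and therefore
\begin{equation}\label{hu}
h=\sum_{n\ge0}P^nu.
\end{equation}
Thus $Qh=Mu$, which gives \eqref{factor}.
\end{proof}

\subsection{The integral test}
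By Lemma \ref{fixed}(iii), the fixed points of $M$ are the multiples of a function $u_*\asymp1$. If $Kh=h$, then \eqref{factor} and \eqref{hu} show that $h=\sum_nP^n(cu_*)$ for some constant $c$. Conversely, if the series $\sum_nP^nu_*$ converges in $L^1(I)$, then its sum is a nonzero fixed point of $K$. The terms of this series are nonnegative. Hence, by \eqref{Pn} and Lemma \ref{reduction}, the dimension of $\AC(\Gamma,\Lambda_{2,2})$ is one if
\begin{equation}\label{series}
\sum_{n\ge0}(a-x_n^+)+\sum_{n\ge0}\big(x_n^--(a-1)\big)<\infty,
\end{equation}
and it is zero otherwise.

It remains to compare \eqref{series} with the integral in \eqref{test}. Write $x_n=x_n^+$ and let $n\ge1$. Since $\varphi$ is bi-Lipschitz on $[x_1,a]$, we get from \eqref{step} that
\begin{equation}\label{gap}
x_{n+1}-x_n\asymp E(x_n).
\end{equation}
Since $p_+$ is bi-Lipschitz and fixes $a$, we also have $x_{n+2}-x_{n+1}\asymp x_{n+1}-x_n$ and $a-x_{n+1}\asymp a-x_n$. The function $E$ decreases on $(0,a)$. So for $x_n\le t\le x_{n+1}$ we have $E(t)\asymp x_{n+1}-x_n$ and $a-t\asymp a-x_n$, whence
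\begin{equation*}
\int_{x_n}^{x_{n+1}}\frac{a-t}{E(t)}\,dt\asymp a-x_n.
\end{equation*}
Thus the first series in \eqref{series} converges if and only if $|t-a|/E(t)$ is integrable on $(0,a)$. The same argument, with the second line of \eqref{step} and $t=x+1$, shows that the second series converges if and only if $|t-a|/E(t)$ is integrable on $(a,1)$. This completes the proof of Theorem \ref{main}.\qed

\section{The interpolation formula: Theorem \ref{interp} and Corollary \ref{power}}
We keep the notation of Section \ref{critical} and assume the hypotheses of Theorem \ref{interp}. Let $\mathcal L$ be the space of functions on $I$ which are Lipschitz on each of $I_+$ and $I_-$, with the norm $\|u\|_\infty+\|u'\|_\infty$. Here the derivative is taken on $I_+\cup I_-$. Put $\theta=\theta(\mathcal M)$. We begin with two lemmas.

\begin{lemma}\label{lip}
Uniformly for $n\ge0$ and $u\in\mathcal L$,
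\begin{equation}\label{LYlip}
\|M^nu\|_\infty\ll\|u\|_\infty,\qquad\|(M^nu)'\|_\infty\ll\theta^n\|u'\|_\infty+\|u\|_\infty.
\end{equation}
Moreover, $u_*\in\mathcal L$, and $1-M$ maps $\mathcal L$ onto $\{G\in\mathcal L:\int_IG=0\}$.
\end{lemma}
\begin{proof}
Put $d(V):=\sup|V''/V'|$, so that $d(W\circ V)\le d(V)+d(W)\sup|V'|$. By hypothesis, $d$ is bounded on the branches of $A$ and of $B$, and hence on those of $K$. By \eqref{denjoy},
\begin{equation*}
d\big(p_\pm^n|_{U_0^\pm}\big)\le d(p_\pm)\sum_{i<n}\sup_{U_0^\pm}\,(p_\pm^i)'\ll1.
\end{equation*}
So $d$ is bounded on $\mathcal M$. As $\theta<1$, it is bounded on $\mathcal M^n$ uniformly in $n$. The domains of the branches have length at least $\min\{a,1-a\}$. Therefore $\sup|V'|+\sup|V''|\ll|V(D_V)|$ for $V\in\mathcal M^n$. These lengths sum to one, and \eqref{LYlip} follows by termwise differentiation.

By Lemma \ref{fredholm} and the Arzel\`a--Ascoli theorem, $1-M$ is Fredholm of index zero on $\mathcal L$. Its range consists of functions with integral zero, and its kernel is contained in the span of $u_*$. The remaining assertions follow.
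\end{proof}

For a function $h$ on $I$ or on $J$, let $\delta(h)$ be its limit at the right end of the interval minus its limit at the left end. The next lemma will allow us to meet a condition at each end of $I$ with only one free constant.

\begin{lemma}\label{ends}
If $h$ is continuous on $\overline J$, then $\delta(Ah)=-\sigma\delta(h)$. If $u\in\mathcal L$, then $\delta(Mu)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{slope}, $|\varphi'(a)|=|\varphi'(a-1)|=\sigma$. Put $H:=(h\circ\varphi)|\varphi'|$ on $\R\setminus I$. The series for $Ah$ converges uniformly, so
\begin{equation*}
\delta(Ah)=\sum_{j\ne0}H(a+j)-\sum_{j\ne0}H(a-1+j)=H(a-1)-H(a)=-\sigma\delta(h).
\end{equation*}
For $u\in\mathcal L$, the function $Bu$ extends continuously to $\overline J$, and the same computation gives $\delta(Bu)=-\sigma^{-1}\delta(u)$. Hence $\delta(Ku)=\delta(u)$. Since $p_+'(a)=p_-'(a-1)=1$, we also have $\delta(Pu)=\delta(u)$. Thus $\delta(Qu)=0$ for every $u\in\mathcal L$. Finally, $P$ preserves $\mathcal L$ and the series $\sum_nQP^nu$ converges uniformly. Therefore $\delta(Mu)=0$.
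\end{proof}

\subsection{Proof of Theorem \ref{interp}}
Let $N\ge2$. Let $g_1$ and $g_2$ be Lipschitz functions of period one, with equal means, such that $\|g_i\|_\infty\le1$ and $\|g_i'\|_\infty\le N$. We claim that there is an $f\in L^1(\R)$ with
\begin{equation}\label{claim}
\Pi f=g_1,\qquad\Pi f^*=g_2,\qquad\|f\|_1\ll\log^2N.
\end{equation}
Regard $g_1$ and $g_2$ as functions on $I$ and $J$, and put $G:=g_1-Ag_2$. Then $\|G\|_\infty\ll1$ and $\|G'\|_\infty\ll N$. Since $A$ preserves integrals, $\int_IG=0$. By periodicity and Lemma \ref{ends}, $\delta(G)=0$.

Let $r:=\lceil\log N/\log(1/\theta)\rceil$. By \eqref{LYlip}, the function $M^rG$ has norm $O(1)$ in $\mathcal L$, and its integral is zero. By Lemma \ref{lip} and the open mapping theorem, $M^rG=(1-M)u_0$ for some $u_0$ of norm $O(1)$ in $\mathcal L$. Put
\begin{equation*}
u:=\sum_{n=0}^{r-1}M^nG+u_0-cu_*,
\end{equation*}
where $c$ is chosen so that $u$ has limit zero at $a$. This is possible because $u_*\asymp1$, and \eqref{LYlip} gives $c\ll\log N$. Then
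\begin{equation*}
(1-M)u=G,\qquad\|u\|_\infty\ll\log N,\qquad\|u'\|_\infty\ll N.
\end{equation*}
By Lemma \ref{ends}, $\delta(u)=\delta(G)+\delta(Mu)=0$. So $u$ has limit zero at $a-1$ as well, and
\begin{equation}\label{ubound}
|u(x)|\ll\min\{\log N,\ N\operatorname{dist}(x,\partial I)\}.
\end{equation}

Since $E''(a)>0$, it follows from \eqref{gap} that $s_n:=a-x_n^+$ satisfies $s_n-s_{n+1}\gg s_n^2$. Hence $1/s_{n+1}-1/s_n\gg1$, and so $s_n\ll1/n$. In the same way, $x_n^--(a-1)\ll1/n$. From \eqref{Pn} and \eqref{ubound}, we now obtain
\begin{equation*}
\sum_{n\ge0}\|P^nu\|_1\ll\log N+\sum_{n\ge1}\min\left\{\frac{\log N}n,\frac N{n^2}\right\}\ll\log^2N.
\end{equation*}
Put $h_1:=\sum_{n\ge0}P^nu$ and $h_2:=g_2-Bh_1$. Then $(1-P)h_1=u$, so \eqref{factor} gives $(1-K)h_1=G$. This means that $h_1+Ah_2=g_1$. The function $f$ given by (P2) therefore satisfies \eqref{claim}.

We apply \eqref{claim} with
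\begin{equation*}
(g_1,g_2)=(1,1),\qquad(e^{-2\pi inx},0),\qquad(0,e^{-2\pi iny})\qquad(n\ne0).
\end{equation*}
By \eqref{poisson}, this yields measures $\mu_\lambda$ with the required values for $\lambda=(0,0)$, $(2n,0)$ and $(0,2n)$ respectively, and they satisfy \eqref{logbound}. They are unique by Corollary \ref{smooth}. If $\mu$ is as in the last part of the theorem, then the series $\sum_\lambda\widehat\mu(\lambda)\mu_\lambda$ converges absolutely in total variation. The Fourier transform of its sum agrees with $\widehat\mu$ on the cross. So the sum equals $\mu$, by Corollary \ref{smooth} again, and \eqref{formula} follows.\qed

\subsection{Proof of Corollary \ref{power}}
We return to general $\alpha$ and $\beta$. For $\varphi(t)=\sgn(t)|t|^{-k}$, we have $\beta\varphi(1/\alpha)=\alpha^k\beta$ and $E''>0$. Also,
\begin{equation*}
\frac{\varphi''(t)}{\varphi'(t)}=-\frac{k+1}t,\qquad\frac{\psi''(t)}{\psi'(t)}=-\frac{k+1}{kt}.
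\end{equation*}
So (i) follows from Corollary \ref{smooth} and Theorem \ref{interp}, and (ii) follows from Theorem \ref{branch}. If $p$ and $q$ are odd, then (iii) is the case $k=p/q$ of (i).

If $p$ is even, the curve contains the graph of $y=|x|^{-p/q}$. Let $\chi$ be the indicator function of $(0,1/\alpha)$, let $g(t)=\chi(t)-\chi(t-2/\alpha)$, and let $\mu$ be the nonzero measure on this graph given by $(g(t)-g(-t))\,dt$. Then $\widehat\mu(\alpha n,0)=0$ for $n\in\Z$ by the choice of $g$. Moreover, $\widehat\mu(0,\eta)=0$ for all $\eta$, because the density is odd. Hence uniqueness fails. The case of even $q$ follows by interchanging the axes.\qed

\section{Concluding remarks}\label{cr}
Theorems \ref{main} and \ref{branch} determine the dimension of the space of annihilating measures for every lattice-cross and every curve in our class. Theorem \ref{interp} is less complete, since it requires two derivatives and contact of order exactly two. It would be interesting to know whether the critical cross is a minimal uniqueness set whenever \eqref{test} holds. We also do not claim that the exponent of the logarithm in \eqref{logbound} is best possible.

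For the hyperbola, Hedenmalm and Montes-Rodr\'iguez \cite{hm2} have also studied data given on only one half of each arm of the cross. That problem involves the Hardy spaces of the half-plane, which are preserved by $t\mapsto-1/t$ but not by a general $\varphi$. Our method does not address it, and it is not clear what the answer should be even for $y=x^{-3}$.

Finally, the measures $\mu_\lambda$ are obtained here by inverting an operator. For the curves $x^py^q=1$ with $p$ and $q$ odd, one may ask whether they admit a closed form comparable to the one in \cite{bhmrv2}.

\begin{thebibliography}{99}

\bibitem{bhmrv1} A.~Bakan, H.~Hedenmalm, A.~Montes-Rodr\'iguez, D.~Radchenko and M.~Viazovska, \emph{Fourier uniqueness in even dimensions}, Proc. Natl. Acad. Sci. USA \textbf{118} (2021), no.~15, e2023227118.

\bibitem{bhmrv2} A.~Bakan, H.~Hedenmalm, A.~Montes-Rodr\'iguez, D.~Radchenko and M.~Viazovska, \emph{Hyperbolic Fourier series}, arXiv:2110.00148.

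\bibitem{chm} F.~Canto-Mart\'in, H.~Hedenmalm and A.~Montes-Rodr\'iguez, \emph{Perron--Frobenius operators and the Klein--Gordon equation}, J. Eur. Math. Soc. \textbf{16} (2014), 31--66.

\bibitem{gr} F.~Gon\c{c}alves and J.~P.~G.~Ramos, \emph{A note on discrete Heisenberg uniqueness pairs for the parabola}, arXiv:2011.04549.

\bibitem{hm1} H.~Hedenmalm and A.~Montes-Rodr\'iguez, \emph{Heisenberg uniqueness pairs and the Klein--Gordon equation}, Ann. of Math. (2) \textbf{173} (2011), 1507--1527.

\bibitem{hm2} H.~Hedenmalm and A.~Montes-Rodr\'iguez, \emph{The Klein--Gordon equation, the Hilbert transform, and dynamics of Gauss-type maps}, J. Eur. Math. Soc. \textbf{22} (2020), 1703--1757.

\bibitem{hm3} H.~Hedenmalm and A.~Montes-Rodr\'iguez, \emph{Hyperbolic Fourier series and the Klein--Gordon equation}, arXiv:2401.06871.

\bibitem{hennion} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

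\bibitem{jk} P.~Jaming and K.~Kellay, \emph{A dynamical system approach to Heisenberg uniqueness pairs}, J. Anal. Math. \textbf{134} (2018), 273--301.

\bibitem{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{ly} A.~Lasota and J.~A.~Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{lev} N.~Lev, \emph{Uniqueness theorems for Fourier transforms}, Bull. Sci. Math. \textbf{135} (2011), 134--140.

\bibitem{miheisi} N.~Miheisi, \emph{Completeness of systems of inner functions}, arXiv:2404.03076.

\bibitem{rr} D.~Radchenko and J.~P.~G.~Ramos, \emph{Perturbed lattice crosses and Heisenberg uniqueness pairs}, arXiv:2410.04557.

\bibitem{rv} D.~Radchenko and M.~Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

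\bibitem{rychlik} M.~Rychlik, \emph{Bounded variation and invariant measures}, Studia Math. \textbf{76} (1983), 69--80.

\bibitem{schweiger} F.~Schweiger, \emph{Ergodic Theory of Fibred Systems and Metric Number Theory}, Oxford University Press, Oxford, 1995.

\bibitem{sjolin} P.~Sj\"olin, \emph{Heisenberg uniqueness pairs and a theorem of Beurling and Malliavin}, Bull. Sci. Math. \textbf{135} (2011), 125--133.

\bibitem{thaler} M.~Thaler, \emph{Estimates of the invariant densities of endomorphisms with indifferent fixed points}, Israel J. Math. \textbf{37} (1980), 303--314.

\bibitem{wan} Z.~Wan, \emph{Heisenberg uniqueness pairs for a hyperbola branch: supercritical nonuniqueness for shifted lattice crosses}, arXiv:2607.17159.

\end{thebibliography}
\end{document}
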